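\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hyp{\mathbb{H}^2}
\newcommand\PLoS{{PL}_+ S^1}
\newcommand\PLoI{{PL}_+ I}
\newcommand\A{\mathcal{A}}
\newcommand\Orb{\mathcal{O}}
\newcommand\supp{\operatorname{supp}}

\title[An unobstructed group which does not embed into $F$]{A group of piecewise linear homeomorphisms with no $F$-obstruction which does not embed into Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyde and Moore showed that a group of piecewise linear homeomorphisms of the interval cannot embed into Thompson's group $F$ if two of its elements give rise to a circle homeomorphism with irrational rotation number. They conjectured that for finitely generated groups there is no other obstacle. We disprove this conjecture with a finitely generated subgroup of the Stein-Thompson group $F_{2,3}$. The example is built from four explicit piecewise linear reflections of the circle. These also show that $T_{2,3}$, unlike Thompson's group $T$, contains the fundamental group of every closed orientable surface of genus at least~$2$.
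\end{abstract}

\maketitle

Let $\PLoI$ and $\PLoS$ be the groups of orientation preserving piecewise linear homeomorphisms of $I=[0,1]$ and of $S^1=\R/\Z$. Thompson's groups $F\leq\PLoI$ and $T\leq\PLoS$ consist of the elements which preserve $\Z[\frac12]$, have their breakpoints in it, and have slopes which are powers of $2$. Using instead $\Z[\frac16]$ and the slopes $2^a3^b$ gives the groups $F_{2,3}$ and $T_{2,3}$ of Stein \cite{Stein}. A basic problem is to decide which subgroups of $\PLoI$ are isomorphic to subgroups of $F$. One approach starts from the following theorem of Ghys and Sergiescu.

\begin{thm}\cite{GS}
Every element of $T$ has rational rotation number.
\end{thm}

To use this on the interval, one first has to make a circle. Suppose that $g$ and $h$ are increasing homeomorphisms and that
\[
s<g(s)<h(s)<g(h(s))=h(g(s)).
\]
For $s\leq t<h(s)$, let $\gamma(t)$ be whichever of $g(t)$ and $h^{-1}(g(t))$ lies in $[s,h(s))$. Once the two ends of this interval are glued, $\gamma$ is a homeomorphism of a circle. Hyde and Moore call $(g,h)$ an \emph{$F$-obstruction} if $s$ can be chosen so that $\gamma$ has irrational rotation number.

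\begin{thm}\cite{HM}\label{HMthm}
A subgroup of $\PLoI$ which contains an $F$-obstruction does not embed into $F$.
\end{thm}
\noindent
This applies to Cleary's golden ratio group, and it recovers Lodha's theorem \cite{Lodha} that $F_{2,3}$ does not embed into $F$. Obstructions can be hard to see. Belk, Hyde, and Moore \cite{BHM} found one among the elements of $F_{2,3}$ with slopes in $\langle\frac23\rangle$, by producing a circle homeomorphism which is periodic under renormalization and has rotation number $\sqrt2-1$. Hyde and Moore conjectured that rotation numbers tell the whole story.

\begin{conj}\cite{HM}\label{HMconj}
A finitely generated subgroup of $\PLoI$ which contains no $F$-obstruction embeds into $F$.
\end{conj}

The conjecture is false, already inside $F_{2,3}$.

\begin{thm}\label{main}
There is a finitely generated group $G\leq F_{2,3}$ which contains no $F$-obstruction and does not embed into $F$.
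\end{thm}
\noindent
The elements of $G$ are assembled from pieces of a Fuchsian group, with the cuts at endpoints of lifts of one simple closed geodesic. The orbits of $G$ contain copies of the Cayley graph of a cocompact Fuchsian group, and this prevents an embedding into $F$. On the other hand, $G$ preserves infinitely many laminations up to finitely many leaves. A continued fraction argument shows that no irrational rotation is compatible with all of them.

To place $G$ inside $F_{2,3}$ we need the following result, which is of interest by itself.

\begin{thm}\label{surface}
A cocompact Fuchsian group of signature $(2,2,2,3)$, acting on the circle at infinity, is topologically conjugate to a subgroup of $T_{2,3}$. In particular, $T_{2,3}$ contains the fundamental group of every closed orientable surface of genus at least $2$.
\end{thm}
\noindent
Ghys \cite{Ghys} was the first to embed surface groups into $\PLoS$; his slopes are quadratic irrationals. Matte Bon and Triestino have shown that $T$ contains no such group (see \cite[\S1]{DEKK}). Dinamarca, Escayola, Kim, and Koberda \cite{DEKK} proved that a finitely generated subgroup of $\PLoS$ is virtually free, is a finite central extension of a cocompact Fuchsian group, or contains $\Z^2$. Combined with Theorem \ref{surface}, this shows that a torsion-free hyperbolic group embeds into $\PLoS$ if and only if it embeds into $T_{2,3}$.

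The use of orbit graphs to forbid embeddings into Thompson's groups is due to Hyde, Skipper, and Zaremsky \cite{HSZ} and to Bodart, D'Angeli, Perego, and Rodaro \cite{BDPR}. We include a short proof of the case we need. The main work here is to construct $G$ and to control all of its rotation numbers. Besides standard facts about Fuchsian groups and continued fractions, we use only Denjoy's theorem in its piecewise linear form \cite{Herman}: an element of $\PLoS$ with irrational rotation number is topologically conjugate to a rotation.

Throughout, \emph{almost all} means all but finitely many, and $\supp$ denotes the open set of points moved by a homeomorphism or by a group.

\subsection*{Four reflections of the circle}

It is convenient to work on $C=\R/105\Z$. Consider the arcs
\[
H_1=[0,35],\qquad H_2=[30,65],\qquad H_3=[51,93],\qquad H_4=[75,120].
\]
Let $r_i$ be the orientation reversing involution which fixes the endpoints of $H_i$ and maps $H_i$ linearly onto the complementary arc. The slopes on the four arcs are $-2$, $-2$, $-\frac32$, and $-\frac43$. These involutions exchange the following points of the set $Q=\{0,15,20,30,35,45,51,65,75,93\}$:
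\[
\begin{array}{llll}
r_1: & 15\leftrightarrow 75, & 20\leftrightarrow 65, & 30\leftrightarrow 45,\\
r_2: & 35\leftrightarrow 20, & 45\leftrightarrow 0, & 51\leftrightarrow 93,\\
r_3: & 65\leftrightarrow 30, & 75\leftrightarrow 15, & \\
r_4: & 93\leftrightarrow 51, & 0\leftrightarrow 35. &
\end{array}
\]
Thus $r_1$ and $r_2$ both preserve $\{0,20,30,35,45,65\}$ and are linear on the six complementary arcs. Likewise each of the pairs $(r_2,r_3)$, $(r_3,r_4)$, $(r_4,r_1)$ preserves the set of its four fixed points. It follows that
\[
(r_1r_2)^3=(r_2r_3)^2=(r_3r_4)^2=(r_4r_1)^2=1.
\]

Now take a compact quadrilateral in $\Hyp$ with angle $\frac\pi3$ between its first two sides and with three right angles. The reflections $\hat r_1,\ldots,\hat r_4$ in its sides satisfy the same relations and generate a discrete cocompact group $W$.

\begin{prop}\label{conjugacy}
There is a homeomorphism $\psi:\partial\Hyp\to C$ such that $\psi\hat r_i=r_i\psi$ for each $i$.
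\end{prop}

\begin{proof}
We use a Markov map in the manner of Bowen and Series \cite{BS}. Let $\ell_i$ be the line containing the $i$th side, and let $\hat H_i$ be the arc at infinity which it separates from the quadrilateral. As with the $H_i$, consecutive arcs overlap and opposite arcs are disjoint. The line $\hat r_1\ell_2=\hat r_2\ell_1$ passes through the vertex of angle $\frac\pi3$. It misses $\ell_4=\hat r_1\ell_4$ and $\ell_3=\hat r_2\ell_3$. Let $\hat Q$ be the set of endpoints of these five lines. Send the endpoints of $\hat H_i$ to those of $H_i$, and the endpoints of the fifth line to $20$ and $45$. This gives a bijection $\hat Q\to Q$ which preserves the cyclic order and intertwines $\hat r_i$ with $r_i$ on $\hat Q\cap\hat H_i$. If $J$ is an arc with endpoints in $Q$, write $\hat J$ or $J^\wedge$ for the corresponding arc at infinity.

Set $K_1=[0,30]$, $K_2=[30,51]$, $K_3=[51,75]$, and $K_4=[75,105]$, so that $K_i\subset H_i$. The continuous monotone maps $\psi:\partial\Hyp\to C$ of degree one which extend our bijection form a complete metric space. Replacing $\psi$ by the map which equals $r_i\psi\hat r_i$ on each $\hat K_i$ is a contraction of this space, since $|r_i'|\leq\frac34$ off $H_i$. Let $\psi$ be the fixed point.

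For $x\in\hat H_i$, the points $\psi(x)$ and $r_i\psi\hat r_i(x)$ lie in a common arc between consecutive points of $Q$. Let $\Delta_i(x)$ be their distance in this arc, and let $\Delta$ be the maximum over all $i$ and $x$. We know that $\Delta_i$ vanishes on $\hat K_i$, and the rest of $\hat H_i$ is $\hat H_i\cap\hat H_j$ where $j\equiv i+1 \bmod 4$. Let $x$ be in this overlap.

If $i\neq1$, then $x\in\hat K_j$ and $\hat r_jx\in\hat K_i$. Hence
\[
\psi(x)=r_jr_i\psi(\hat r_i\hat r_jx)=r_i\bigl(r_j\psi\hat r_j(\hat r_ix)\bigr),
\]
and so $\Delta_i(x)\leq\frac34\Delta_j(\hat r_ix)$. If $i=1$, then $x$ and $\hat r_1x$ lie in $\hat K_2$, while $\hat r_2x$ and $\hat r_2\hat r_1x$ lie in $\hat K_1$. With $y=\hat r_1\hat r_2x\in[45,65]^\wedge$, the relation $r_1r_2r_1=r_2r_1r_2$ gives
\[
\psi(x)=r_2r_1\bigl(\psi(y)\bigr),\qquad r_1\psi\hat r_1(x)=r_2r_1\bigl(r_2\psi\hat r_2(y)\bigr),
\]
and so $\Delta_1(x)=\frac14\Delta_2(y)$. Therefore $\Delta\leq\frac34\Delta$ and $\Delta=0$. Since we are dealing with involutions, $\psi\hat r_i=r_i\psi$ everywhere.

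The points near which $\psi$ is constant form a proper open $W$-invariant set. It is empty because $W$ acts minimally, and so $\psi$ is a homeomorphism.
\end{proof}

Theorem \ref{surface} follows. The orientation preserving subgroup $W^+$ has signature $(2,2,2,3)$. It acts on $C$ preserving $\Z[\frac16]$, with breakpoints in $\Z[\frac16]$ and slopes of the form $2^a3^b$. Mapping the $105$ unit arcs of $C$ linearly onto the pieces of a standard dyadic subdivision of $S^1$ conjugates it into $T_{2,3}$. Six copies of the quadrilateral form a right-angled hexagon. Send the reflections in its sides alternately to the two generators of $(\Z/2)^2$. The kernel is a surface group of genus $2$, which contains those of every higher genus.

From now on we identify $\partial\Hyp$ with $C$ by means of $\psi$.

\subsection*{Cutting along a simple closed geodesic}

We first pass to a larger orbifold. The double cover of $\Hyp/W^+$ branched over two of the points of order $2$ is a sphere with cone points $(2,2,3,3)$. Cover this in turn by a cubic polynomial, with the finite critical values at the two points of order $2$ and with $\infty$ at a point of order $3$. The result is a sphere $\Orb$ with cone points $(2,2,3,3,3)$. Its group is a subgroup of index $6$ in $W^+$:
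\[
\Gamma=\langle x_1,x_2,y_1,y_2,y_3\mid x_i^2,\ y_i^3,\ x_1y_1x_2y_2y_3\rangle .
\]
Let $c$ be the simple closed geodesic represented by $x_1y_1$. It has cone points $(2,3)$ on one side and $(2,3,3)$ on the other. We will use two features of this choice.

\begin{enumerate}[(A)]
\item The normal closure $N$ of $x_1y_1$ has finite index in $\Gamma$ and contains torsion. Indeed, killing $x_1y_1$ kills both $x_1$ and $y_1$ and leaves the $(2,3,3)$ triangle group, of order $12$.

\item The complement of $c$ contains two simple closed geodesics which cross. They surround different pairs of the three cone points on the larger side.
\end{enumerate}

Let $\widetilde\Gamma$ be the group of all lifts of elements of $\Gamma$ to $\R$. Suppose that $e$ is a simple closed geodesic of $\Orb$ missing the cone points. If $\ell$ is a lift of $e$ to $\Hyp$, remove from $\R$ the points lying over the two endpoints of $\ell$. We call the remaining components \emph{$e$-intervals}, and call them \emph{short} if their length is less than $1$. Let $D_e$ be the set of endpoints of all $e$-intervals.

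The lifts of $e$ form a locally finite family of disjoint lines, no two of which share an endpoint, and $D_e$ is dense. So two distinct short $e$-intervals are nested or disjoint and have no common endpoint. Also, for each $\varepsilon>0$, a bounded set meets only finitely many $e$-intervals with length in $[\varepsilon,105-\varepsilon]$. In particular, almost all points of $D_e$ in a bounded set are endpoints of short $e$-intervals, and every open interval contains a short $e$-interval.

Let $P$ be the group of homeomorphisms of $\R$ which, off a finite subset of $D_c$, agree locally with elements of $\widetilde\Gamma$. Each lift $\ell$ of $c$ is the axis of a unique conjugate of $x_1y_1$. Let $c_\ell\in\widetilde\Gamma$ be the lift of this conjugate which has fixed points. The components of $\supp c_\ell$ are the $c$-intervals belonging to $\ell$. For each of these intervals $J$, define the \emph{bump} $b_J\in P$ to agree with $c_\ell$ on $J$ and with the identity elsewhere.

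The group $\widetilde N$ generated by all the $c_\ell$ maps onto $N$. It is torsion-free, so by (A) the kernel is nontrivial. The kernel is therefore generated by a translation $\tau(t)=t+\lambda$, with $\lambda$ a positive multiple of $105$. Thus $N$ acts on $\R/\lambda\Z$, which we identify with $[0,\lambda)$.

If a group is generated by a finite set $S$, the \emph{orbit graph} of a point has its orbit as vertex set, with $t$ joined to $b(t)$ for each $b\in S$.

\begin{prop}\label{construction}
There is a group $G$, generated by finitely many bumps, such that:
\begin{enumerate}
\item\label{plane} if $x\in[0,\lambda)$ is fixed by no nontrivial element of $\widetilde\Gamma$, then there is an injective Lipschitz map from a Cayley graph of $N$ to the orbit graph of $x$ under $G$;
\item\label{micro} every open subinterval of $(0,\lambda)$ contains the support of a nontrivial element of $G$;
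\item\label{stein} $G$ is conjugate by an affine map to a subgroup of $F_{2,3}$.
\end{enumerate}
\end{prop}

\begin{proof}
By (A), the group $\widetilde N$ is finitely generated and there are finitely many $N$-orbits of lifts of $c$. Choose generators $c_1,\ldots,c_r$ of $\widetilde N$ among the $c_\ell$, with every $N$-orbit represented. Each $c_i$ moves points by less than $105$. Let $m$ be a bound for the word lengths of the elements $\tau^{j}c_i^{\pm1}$ with $|j|\leq1$, and put $K=[-105m,\lambda+105m]$. Then the action of $c_i^{\pm1}$ on a point of $[0,\lambda)=\R/\lambda\Z$ can be carried out in $\R$ by applying at most $m$ letters $c_1^{\pm1},\ldots,c_r^{\pm1}$, without leaving $K$.

Choose $\varepsilon>0$ so that the components of each $\supp c_i$ have lengths in $[\varepsilon,105-\varepsilon]$, and so that each $c_i^{\pm1}$ maps intervals of length less than $\varepsilon$ to intervals of length at most $105-\varepsilon$. Let $S$ be the finite set of those $b_J$ for which $J$ meets $K$ and $\varepsilon\leq|J|\leq105-\varepsilon$, and let $G=\langle S\rangle$. Each letter $c_i^{\pm1}$ either fixes a given point of $K$ or moves it as an element of $S^{\pm1}$ does. So the orbit map $N\to[0,\lambda)$, $w\mapsto wx$, is $m$-Lipschitz. It is injective by our assumption on $x$. This proves (\ref{plane}).

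For (\ref{micro}), it is enough to show that $b_J\in G$ for every $c$-interval $J\subset(0,\lambda)$ with $|J|<\varepsilon$. Some element of $N$ takes the line belonging to $J$ to the axis of some $c_i$. Hence there is a sequence $J=J_0,J_1,\ldots$ of $c$-intervals meeting $K$, each the image of the last under a letter, which ends at a component of some $\supp c_i$. Let $J_n$ be the first one of length at least $\varepsilon$. Then $b_{J_n}\in S$. For $j<n$, the interval $J_j$ lies in a single component of the support of the next letter, since lifts of $c$ do not cross. On $J_j$ that letter therefore agrees with an element of $S^{\pm1}$, which conjugates $b_{J_j}$ to $b_{J_{j+1}}$. So $b_J\in G$.

The two fixed points of $x_1y_1$ on $C$ are isolated fixed points of a piecewise linear map with rational coefficients, and so are rational. Hence $D_c\subset\frac1n\Z[\frac16]$ for some $n$. Conjugation by $t\mapsto\frac12+2^{-j}nt$, with $j$ large, gives (\ref{stein}).
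\end{proof}

\subsection*{Arcs which are almost preserved by a rotation}

An irrational rotation cannot preserve a family of arcs which do not cross. The homeomorphism $\gamma$ in the definition of an $F$-obstruction has some extra freedom, however. The point $s$ is arbitrary, and arcs around $s$ are cut apart and rejoined. The next proposition shows how little this freedom allows. It was suggested by the classification of incompressible surfaces in punctured torus bundles \cite{FH}, although the proof is elementary.

\begin{prop}\label{arcs}
Let $R$ be an irrational rotation of $S^1$ and let $\A$ be an infinite family of open arcs such that:
\begin{enumerate}[(i)]
\item distinct members of $\A$ are nested or disjoint and have no common endpoint, and for each $\varepsilon>0$ almost all have length less than $\varepsilon$;
\item the endpoints of members of $\A$ form a cofinite subset of an $R$-invariant set $E$;
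\item almost every $J\in\A$ satisfies both of the following: if $0\notin J$ then $R(J)\in\A$, and if $R(0)\notin J$ then $R^{-1}(J)\in\A$.
\end{enumerate}
Then infinitely many members of $\A$ contain $0$. List them in decreasing order as $I_j=(a_j,b_j)$. Suppose also that for some $k\in\Z$ the members of $\A$ containing $R(0)$ are, up to finitely many exceptions, the images under $R$ of the arcs $O_j=(a_j,b_{j+k})$. Then $|k|$ is $2$ or $4$.
\end{prop}

\begin{proof}
Since $R$ preserves length, the finitely many exceptions play no role when we iterate a sufficiently short arc. The iterates of such a member of $\A$ stay in $\A$ until one of them contains $0$. This proves the first claim. Reversing the orientation of the circle if necessary, we may assume that $k\geq0$. All indices below are taken to be large, and we regard $a_j<0<b_j$ as real numbers tending to $0$.

Let $R(t)=t+\alpha$. Write $u_n$ for the partial quotients of $\alpha$, write $p_n/q_n$ for its convergents, and set $\eta_n=(-1)^n(q_n\alpha-p_n)>0$. Recall that
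\[
q_{n+1}=u_{n+1}q_n+q_{n-1},\qquad \eta_{n-1}=u_{n+1}\eta_n+\eta_{n+1}.
\]
If $\|\cdot\|$ is the distance to $\Z$, then the $q_n$ are exactly the times at which $\|t\alpha\|$ reaches a new minimum. In particular,
\begin{equation}\label{best}
\|t\alpha\|\geq\eta_{n-1}\quad\text{whenever } 0<|t|<q_n.
\end{equation}

\emph{Step 1: first returns.}
Let $t_j\geq1$ be minimal such that $0\in R^{t_j}(O_j)$. The arcs $R^t(O_j)$ with $1\leq t\leq t_j$ belong to $\A$, so the last of them is some $I_i$. Iterating backwards shows that almost every $I_i$ arises in this way. Both $|O_j|$ and $|I_i|$ are strictly decreasing sequences, so there is a fixed $d$ such that $R^{t_j}(O_j)=I_{j+d}$. Put
\begin{equation}\label{theta}
\theta_j=a_{j+d}-a_j=b_{j+d}-b_{j+k}.
\end{equation}
Then $\theta_j\equiv t_j\alpha$ modulo $1$, so $\theta_j\neq0$. Its sign is that of $d$ and also that of $k-d$. Hence $0<d<k$ and $\theta_j>0$.

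The arcs $R^t(O_j)$ with $1\leq t\leq t_j$ are distinct and have equal lengths, so by (i) their closures are disjoint. Thus $\|t\alpha\|>|O_j|$ for $0<t<t_j$. On the other hand $\theta_j<|O_j|$, because $O_j$ and $I_{j+d}$ both contain $0$. So $t_j=q_n$ for an even $n=n(j)$, and
\begin{equation}\label{level}
\theta_j=\eta_{n(j)}<|O_j|<\eta_{n(j)-1}.
\end{equation}
In particular $n(j)$ is nondecreasing and tends to infinity.

\emph{Step 2: counting orbits.}
Let $x\in E$. For $|t|$ large, $R^t(x)$ is an endpoint of a unique $J_t\in\A$, and $|J_t|\to0$ as $|t|\to\infty$. There are three possibilities:
\begin{itemize}
\item $0\notin J_t$, and $J_{t+1}=R(J_t)$ has the same length as $J_t$;
\item $R^t(x)=a_j$, and $J_{t+1}=R(O_j)$ is shorter than $J_t$;
\item $R^t(x)=b_j$, and $J_{t+1}=R(O_{j-k})$ is longer than $J_t$.
\end{itemize}
In each case a left endpoint remains a left endpoint, and a right endpoint remains a right endpoint. So as $t\to+\infty$ the orbit consists of left endpoints and passes through infinitely many $a_j$. By Step 1, their indices eventually run through a single residue class modulo $d$. Similarly, as $t\to-\infty$ the orbit passes through the $b_j$ with indices in a single residue class modulo $k-d$. The orbits in $E$ are thus in bijection both with $\Z/d$ and with $\Z/(k-d)$. Therefore $k=2d$.

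It now follows from (\ref{theta}) that
\[
-a_j=b_{j+d}=z_j,\qquad\text{where } z_j=\theta_j+\theta_{j+d}+\theta_{j+2d}+\cdots,
\]
and hence that $|O_j|=2z_j-\theta_j$. The two bijections also give a permutation $\pi$ of $\Z/d$ such that
\begin{equation}\label{pairing}
z_j+z_{j'}\in\Z+\Z\alpha\qquad\text{whenever } j\equiv i \text{ and } j'\equiv\pi(i) \pmod d .
\end{equation}

\emph{Step 3: counting digits.}
Fix $i\in\Z/d$. For large even $n$, let $f_n$ be the number of $j\equiv i$ with $n(j)=n$ plus the number of $j\equiv\pi(i)$ with $n(j)=n$. We claim that $f_n=u_{n+1}$ eventually. Put
\[
Y_n=f_n\eta_n+f_{n+2}\eta_{n+2}+\cdots .
\]
Then $Y_n=z_j+z_{j'}$, where $j\equiv i$ and $j'\equiv\pi(i)$ are the first indices in their classes for which $n(j),n(j')\geq n$. By (\ref{level}) we have $2z_j=|O_j|+\theta_j<\eta_{n-1}+\eta_n$, and the same holds for $j'$. So
\[
0<Y_n<\eta_{n-1}+\eta_n<(u_{n+1}+2)\eta_n .
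\]
This gives $0\leq f_n\leq u_{n+1}+1$ and $|\eta_{n-1}-Y_n|<\eta_{n-1}$.

By (\ref{pairing}) there is an integer $M_n$ with $\eta_{n-1}-Y_n\equiv M_n\alpha$ modulo $1$. Passing from $n$ to $n+2$ changes $\eta_{n-1}-Y_n$ by $(f_n-u_{n+1})\eta_n$. Therefore
\[
M_{n+2}-M_n=(f_n-u_{n+1})q_n ,
\]
which is at most $u_{n+1}q_n=q_{n+1}-q_{n-1}$ in absolute value. Summing, $|M_n|\leq q_{n-1}+O(1)$. This is eventually less than $q_n$, since $q_n-q_{n-1}\geq q_{n-2}$. As $\|M_n\alpha\|<\eta_{n-1}$, it follows from (\ref{best}) that $M_n=0$ for all large even $n$. This proves the claim.

Summing the claim over $i$, the number of $j$ with $n(j)=n$ is $\frac12du_{n+1}$. So the large indices $j$ with $n(j)\neq n(j+1)$ lie in at most two residue classes modulo $d$. If $d\geq3$, take $j$ in another class. Then the series for $z_j$ and $z_{j+1}$ agree term by term, and $a_j=a_{j+1}$, contrary to (i). Hence $d\leq2$.
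\end{proof}

\subsection*{$G$ contains no $F$-obstruction}

We prove this for the whole group $P$.

\begin{prop}\label{unobstructed}
No pair of elements of $P$ is an $F$-obstruction.
\end{prop}

\begin{proof}
Suppose that $g,h\in P$ and $s\in\R$ define a homeomorphism $\gamma$ of the circle $[s,h(s))$ with irrational rotation number. By Denjoy's theorem $\gamma$ is conjugate to a rotation, with $s$ corresponding to $0$. Parametrize a neighborhood of $s$ in the circle by a neighborhood of $s$ in $\R$, letting $t<s$ stand for $h(t)$. In these coordinates $\gamma$ agrees with $g$ or with $h^{-1}g$ near every point other than $s$. Near $s$,
\[
\gamma(t)=
\begin{cases}
g(\delta(t)) & \textrm{ if } t\leq s\\[3pt]
g(t) & \textrm{ if } t\geq s
\end{cases}
\qquad\text{where }\delta=g^{-1}h^{-1}gh .
\]

Let $e$ be any simple closed geodesic of $\Orb$ which misses the cone points and $c$. An $e$-interval containing a point of $D_c$ must contain one of the two $c$-intervals ending there. So only finitely many short $e$-intervals contain a given point of $D_c$. It follows that each element of $P$ maps almost all the short $e$-intervals in a bounded set to short $e$-intervals.

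Let $\A$ consist of the short $e$-intervals which lie in $(s,h(s))$ or contain $s$, regarded as arcs of the circle. Apply the last observation to $h^{\pm1}$ and $g^{\pm1}$. After finitely many arcs are discarded, $\A$ satisfies (i)--(iii) of Proposition \ref{arcs}, with $E=D_e\cap[s,h(s))$. So infinitely many short $e$-intervals $(a_j,b_j)$ contain $s$.

In particular $s\notin D_c$, and near $s$ the map $\delta$ agrees with a lift of some $\bar\delta\in\Gamma$. Since $\delta(s)=s$, there is a $k$ such that $\delta$ maps $(a_j,b_j)$ to $(a_{j+k},b_{j+k})$ for all large $j$. Up to finitely many exceptions, the members of $\A$ containing $\gamma(s)=g(s)$ are the arcs
\[
g\bigl((a_{j+k},b_{j+k})\bigr)=\gamma\bigl((a_j,b_{j+k})\bigr).
\]
By Proposition \ref{arcs}, $|k|$ is $2$ or $4$. Thus $\bar\delta$ is nontrivial. It is therefore hyperbolic, with an axis $L$ ending at the point of $C$ below $s$. The number $|k|$ counts the $\langle\bar\delta\rangle$-orbits of lifts of $e$ which cross $L$. Since $\bar\delta$ does not depend on $e$, we have shown that \emph{this count is $2$ or $4$ for every choice of $e$}.

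Now let $e$ and $e'$ be the crossing geodesics from (B). Some lift $\ell$ of $e$ crosses $L$. Let $w\in\Gamma$ be a translation along $\ell$, and let $e_n$ be the geodesic obtained from $e'$ by $n$ Dehn twists about $e$. Each $e_n$ is simple, misses the cone points and $c$, and differs from $e$. As $n$ grows, $e_n$ spirals around $e$, so there are lifts $\ell_n$ of $e_n$ which converge to $\ell$. The five lines $w\ell_n,\ldots,w^5\ell_n$ are distinct because $\ell_n\neq\ell$, and each of them converges to $\ell$. For large $n$ they all cross $L$ within a segment shorter than the translation length of $\bar\delta$. So the count for $e_n$ is at least $5$, a contradiction.
\end{proof}

\subsection*{$G$ does not embed into Thompson's group $F$}

The next proposition recovers many orbits of $G$ from any faithful piecewise linear action. It is a weak form of the reconstruction arguments found in \cite{HM}, \cite{HSZ}, and \cite{Lodha}.

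\begin{prop}\label{orbits}
Let $G$ be a group of increasing homeomorphisms of $\R$, and suppose that every open subinterval of $(0,\lambda)$ contains the support of a nontrivial element of $G$. Let $\phi:G\to\PLoI$ be an embedding. Then there are an uncountable set $X\subset(0,\lambda)$ and an injection $x\mapsto x^*$ from $X$ to $I$ such that for all $g\in G$:
\begin{enumerate}
\item if $g(x)\neq x$, then $\phi(g)(x^*)\neq x^*$;
\item if $g$ is the identity near $x$, then $\phi(g)(x^*)=x^*$.
\end{enumerate}
\end{prop}

\begin{proof}
First observe that if $f\in\PLoI$ centralizes a subgroup $H\leq\PLoI$, then $\supp f$ is disjoint from $\supp H'$. Indeed, $H$ preserves each of the finitely many components of $\supp f$. An element of $H'$ is the identity near the left end of such a component, and hence on all of it, since it commutes with $f$.

For an open interval $U$, let $G_U$ be the group of elements supported in $U$ and set $\sigma(U)=\supp\phi(G_U')$. By the observation, if $g$ is the identity on $U$, then $\phi(g)$ is the identity on $\sigma(U)$. In particular $\sigma(U)$ and $\sigma(V)$ are disjoint whenever $U$ and $V$ are. Clearly also $\phi(g)\sigma(U)=\sigma(gU)$. If $U\subset(0,\lambda)$, then $G_U'$ is nontrivial: a nontrivial element of $G_U$ moves some interval $V\subset U$ off itself, and so does not centralize $G_V$.

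Choose recursively open intervals $U_n\subset(0,\lambda)$ with lengths tending to $0$, and nontrivial elements $h_n\in G_{U_n}'$, such that $\overline{U_{n+1}}\subset U_n$ and $h_nU_{n+1}\cap U_{n+1}=\emptyset$. The set $\Omega_n=\supp\phi(h_n)$ is a nonempty finite union of intervals contained in $\sigma(U_n)$. Since $\phi(h_n)$ moves $\Omega_{n+1}$ off itself, it fixes no point in the closure of any component of $\Omega_{n+1}$. Thus $\overline{\Omega_{n+1}}\subset\Omega_n$. Let $x$ be the point of $\bigcap U_n$, and choose $x^*\in\bigcap\Omega_n$.

If $g(x)\neq x$, then $gU_n$ is disjoint from $U_n$ for some $n$, so $\phi(g)$ moves $x^*$. If $g$ is the identity near $x$, then it is the identity on some $U_n$, so $\phi(g)$ fixes $x^*$. Making two disjoint choices of $U_{n+1}$ at each stage produces a Cantor set of points $x$, and the corresponding points $x^*$ are distinct.
\end{proof}

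\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be the group in Proposition \ref{construction}. It is affinely conjugate to a subgroup of $F_{2,3}$, and by Proposition \ref{unobstructed} it contains no $F$-obstruction. Suppose that $\phi:G\to F$ is an embedding.

Apply Proposition \ref{orbits}. Discarding countably many points of $X$, we find an $x$ which is fixed by no nontrivial element of $\widetilde\Gamma$ and for which $x^*$ is irrational. Then $x\notin D_c$, so every element of $G$ which fixes $x$ is the identity near $x$. Hence $x$ and $x^*$ have the same stabilizer in $G$, and their orbit graphs are isomorphic.

Join each $t\in\R/\Z$ to $2t$ by an edge. Since $x^*$ is irrational, its component is a $3$-regular tree $\mathcal T$. For each $f\in F$ there is an $n$ such that every $t$ satisfies $2^if(t)\equiv2^jt$ modulo $1$ for some $0\leq i,j\leq n$. So the orbit graph of $x^*$ is included in $\mathcal T$ by a Lipschitz map. By Proposition \ref{construction}(\ref{plane}), we obtain an injective Lipschitz map from a Cayley graph of $N$ to $\mathcal T$.

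Each edge of $\mathcal T$ divides $N$ into two parts, with a uniformly bounded number of edges of the Cayley graph between them. By (A), $N$ is a cocompact Fuchsian group. It has one end, so one of the parts is finite. It is nonamenable, so this part has at most $B$ elements, for a constant $B$ independent of the edge. Take $3B+2$ elements of $N$, and direct each edge of $\mathcal T$ toward the side containing the images of most of them. Following the arrows leads to a vertex whose three edges all point inward. This accounts for at most $3B+1$ of the chosen elements, a contradiction.
\end{proof}

\subsection*{Some further remarks}

The position of the cuts is essential in Proposition~\ref{unobstructed}. The outer billiard map of the right-angled hexagon above acts on the circle at infinity piecewise by elements of $W^+$, with cuts at the ends of lines which cross one another. Proposition \ref{conjugacy} turns it into an element of $T_{2,3}$. By a formula of Dogru and Tabachnikov \cite{DT}, its rotation number is $\pm\frac{3-\sqrt3}{6}$. So the same four reflections also produce the phenomenon discovered in \cite{BHM}: a piecewise linear homeomorphism with rational coefficients and a quadratic irrational rotation number.

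The orbit graphs of finitely generated subgroups of $F$ are quasi-isometric to trees \cite{HSZ}, and the proof of Theorem \ref{main} shows that this condition is not detected by $F$-obstructions. It is natural to add it to Conjecture \ref{HMconj}.

\begin{question}
Suppose that a finitely generated subgroup of $\PLoI$ contains no $F$-obstruction and that all of its orbit graphs are quasi-isometric to trees. Must it embed into $F$?
\end{question}

Our example does not settle the following question of Brin (see \cite{HM}). Two of the generating bumps of $G$ have supports which overlap without being nested, and suitable powers of them generate a copy of $F$.

\begin{question}
Does every finitely generated subgroup of $\PLoI$ either contain a copy of $F$ or embed into $F$?
\end{question}

Finally, the four arcs $H_i$ close up around the circle because of a numerical coincidence among the slopes $2$, $\frac32$, and $\frac43$.

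\begin{question}
Does the Stein-Thompson group $T_{p,q}$ contain a closed hyperbolic surface group for all relatively prime $p,q>1$?
\end{question}

\end{document}
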